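\documentclass[a4paper,12pt]{article}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rot}{\mathscr R}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Non-radial Positive Solutions with Prescribed Symmetry for Coupled Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an $N$-coupled cubic elliptic system in the repulsive regime in dimensions two and three. If each component is coupled to at least two others, then for every $k\ge1$ the system on the entire space has an unbounded sequence of positive solutions whose components have minimal angular period exactly $2\pi/k$. No relation among the coefficients is needed. Together with a result for isolated pairs, this answers a question of Huang, Li and Wang. We also sharpen their theorem on balls and annuli.
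\end{abstract}

\section{Introduction}
We are concerned with the system
\begin{equation}\label{eq:main}
-\Delta u_j+\lambda_ju_j=\mu_ju_j^3+\sum_{i\ne j}\beta_{ij}u_i^2u_j,\qquad u_j\in H^1_0(\Omega),\qquad j=1,\dots,N,
\end{equation}
where $n=2$ or $3$, and $\Omega$ is $\R^n$ or a ball or annulus centred at the origin. Put $\beta_{jj}=\mu_j$. Solutions of \eqref{eq:main} give standing waves $\Phi_j=\E^{\I\lambda_jt}u_j$ of
\[
\I\partial_t\Phi_j+\Delta\Phi_j+\sum_i\beta_{ij}|\Phi_i|^2\Phi_j=0,
\]
a model for incoherent light beams \cite{AA} and mixtures of condensates \cite{Esry}. A solution is called positive if all its components are. We always work in the repulsive regime:
\begin{enumerate}
\item[(R)] $\lambda_j>0$, $\mu_j>0$, and $\beta_{ij}=\beta_{ji}\le0$ for $i\ne j$.
\end{enumerate}

After the work of Lin and Wei \cite{LW05}, repulsion was found to produce many positive solutions. On bounded domains, infinite sequences were obtained in \cite{WW08,DWW,BDW,TW}, using strong coupling and special relations among the coefficients. For two equations and $\beta_{12}>-\sqrt{\mu_1\mu_2}$ there are instead a priori bounds \cite{DWW}.

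Let $R_\theta$ be the rotation of the $(x_1,x_2)$-plane by $\theta$, and let $\Rot_\theta u=u\circ R_{-\theta}$. The \emph{minimal period} of $u$ is the least $\theta>0$ with $\Rot_\theta u=u$. Huang, Li and Wang \cite{HLW} take $N=pB$ with $p$ prime and split the indices into $B$ blocks of size $p$. Their assumptions (A)--(D) consist of (R) and
\begin{enumerate}[(S1)]
\item $\lambda_j$ is constant on each block;
\item $(\beta_{ij})$ is unchanged when the indices of any one block are permuted cyclically;
\item $\sum_{i\in I}\beta_{ij}\le0$ for every block $I$ and every $j\in I$.
\end{enumerate}
For a ball or an annulus and each $k\ge1$, they obtain an unbounded sequence of positive solutions whose components are $\Rot_{2\pi/k}$-invariant but not $\Rot_{2\pi/(pk)}$-invariant \cite[Theorem 1]{HLW}. They prescribe the minimal period only for one solution of a two-component system, and they ask whether their multiplicity results hold on the entire space \cite[Remark 1]{HLW}.

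On $\R^n$, Wei and Weth \cite{WW07} found infinitely many non-radial positive solutions of the symmetric two-component system with $\beta_{12}\le-\mu_1$. Lin and Wei \cite{LW06} found multi-bump solutions for two weakly coupled equations. The sequences in \cite{PW,PV,LWW,HLWW} are held in place by non-constant potentials, and the autonomous pinwheel solutions of \cite{CSSV} are in dimensions at least four. Closest to the present paper is the work of Esposito, Figueroa, Pistoia and Vaira \cite{EFPV}. They place the bumps of two components on a polygonal network and obtain arbitrarily many non-radial solutions in the limit of infinitely strong competition.

In our main result the coefficients are fixed, and (S1)--(S3) are replaced by
\begin{enumerate}
\item[(H)] for every $j$ there are at least two indices $i\ne j$ with $\beta_{ij}<0$.
\end{enumerate}
This holds for every system with $N\ge3$ and negative couplings, however weak they are.

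\begin{theorem}\label{th:main}
Let $\Omega=\R^n$, assume {\rm(R)} and {\rm(H)}, and fix an integer $k\ge1$. Then \eqref{eq:main} has positive solutions $U_l=(u_{1,l},\dots,u_{N,l})$, $l\in\mathbb N$, such that $\|u_{j,l}\|_{H^1}\to\infty$ for every $j$ and
\begin{enumerate}[(a)]
\item every $u_{j,l}$ has minimal period $2\pi/k$;
\item the group of isometries of $\R^n$ preserving $U_l$ is generated by $R_{2\pi/k}$ and, if $n=3$, the reflection $x_3\mapsto-x_3$.
\end{enumerate}
\end{theorem}
For $n=2$ and $k=1$ these solutions have no symmetry at all. Adding a separate argument for isolated pairs of components, we answer the question of \cite{HLW}.

\begin{corollary}\label{cor}
Let $\Omega=\R^n$, assume {\rm(R)} and {\rm(S1)--(S3)}, and fix $k\ge1$. Then \eqref{eq:main} has an unbounded sequence of positive solutions whose components are $\Rot_{2\pi/k}$-invariant but not $\Rot_{2\pi/(pk)}$-invariant.
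\end{corollary}

On a fixed bounded domain we need only one block, and $p$ need not divide $N$.

\begin{theorem}\label{th:period}
Let $\Omega$ be a ball or an annulus and assume {\rm(R)}. Let $\sigma$ be a permutation of prime order $p$ with $\lambda_{\sigma(j)}=\lambda_j$ and $\beta_{\sigma(i)\sigma(j)}=\beta_{ij}$ for all $i,j$. Suppose that some $p$-cycle $I$ of $\sigma$ satisfies $\sum_{i\in I}\beta_{ij}\le0$ for $j\in I$. Then for every $k\ge1$ there is a positive solution $U_k$ which, as a vector, has minimal period $2\pi/k$. For $j$ in any such cycle, $u_{j,k}$ is not $\Rot_{2\pi/(pk)}$-invariant, and $\|u_{j,k}\|_{H^1}^2\ge ck$ with $c>0$ independent of $k$.
\end{theorem}
Under (S1)--(S3), the solutions $U_{kq}$ with $p\nmid q$ form a sequence as in \cite[Theorem 1]{HLW}, so that theorem is contained in Theorem~\ref{th:period}. On large balls no symmetry of the coefficients is needed.

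\begin{theorem}\label{th:ball}
Assume {\rm(R)} and {\rm(H)}, and fix $k\ge2$. There is $c>0$ such that, for all large $R$, problem \eqref{eq:main} on the ball of radius $R$ has at least $cR^{1/5}$ pairwise non-congruent positive solutions with properties {\rm(a)} and {\rm(b)}.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} does not cover a component coupled to exactly one other, and in particular it does not cover $N=2$. We do not know whether it holds there. On a fixed bounded domain we do not obtain infinitely many solutions with the same minimal period, and we do not remove the permutation $\sigma$.
\end{remark}

We prove Theorem~\ref{th:main} by placing bumps on a wheel whose hub and spokes are under tension and whose rim is under compression. This shape comes from the sign-changing solutions of Musso, Pacard and Wei \cite{MPW} and is also used in \cite{EFPV}. Networks without symmetry were introduced for the scalar equation in \cite{AMPW}. That repulsion dominates along a ring of three or more species, and that the sum of bumps needs a linear correction, was observed in \cite{PV,LWW} for systems with potentials. Here the rim is coloured by a non-backtracking walk, and the force is balanced by a degree argument that needs only rough two-sided bounds for the repulsion. The ratios $\lambda_i/\lambda_j$ are unrestricted.

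Section~\ref{sec:entire} constructs the solutions on $\R^n$. Section~\ref{sec:period} determines their symmetries and proves Theorem~\ref{th:period}. Section~\ref{sec:ext} proves Corollary~\ref{cor} and Theorem~\ref{th:ball}.

\section{Multiple Non-radial Positive Solutions on the Entire Space}\label{sec:entire}
\subsection{The Reduction Framework}
Join $i\ne j$ when $\beta_{ij}<0$. The system splits along the connected components of this \emph{coupling graph}, so we may assume it is connected. Put $b_{ij}=-\beta_{ij}$ and $a_j=\sqrt{\lambda_j}$. After relabelling and rescaling, $1=a_1\le a_j\le a_*:=\max_i a_i$. Set
\[
\rho_{jj}=a_j,\qquad \rho_{ij}=2\min\{a_i,a_j\}\quad(i\ne j),
\]
and write the system as $\mathcal F(U)=0$, where
\[
\mathcal F_i(U)=-\Delta u_i+\lambda_iu_i-\mu_iu_i^3+\sum_{j\ne i}b_{ij}u_j^2u_i .
\]
We identify the $(x_1,x_2)$-plane with $\C$, and write $\nabla'=\partial_1+\I\partial_2$ and $\hat z=z/|z|$. If $n=3$, all function spaces in this section consist of functions even in $x_3$.

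Let $W_j$ be the positive radial $H^1$ solution of $-\Delta W+\lambda_jW=\mu_jW^3$. We use the following facts \cite{GNN,Kwong,Wein}. It is unique and decreasing. As $r\to\infty$, $r^{(n-1)/2}\E^{a_jr}W_j(r)$ has a positive limit and $W_j'/W_j\to-a_j$. The $H^2$ kernel of $-\Delta+\lambda_j-3\mu_jW_j^2$ is spanned by the partial derivatives of $W_j$. In particular $|\nabla W_j|\le CW_j$.

\begin{definition}
A \emph{network} is a finite graph with vertex set $\mathcal V$ and colours $j(\alpha)\in\{1,\dots,N\}$ such that:
\begin{enumerate}[(i)]
\item each link is either \emph{attractive} (both ends have colour $1$) or \emph{repulsive} (its ends have colours $i\ne j$ with $b_{ij}>0$);
\item no vertex has two repulsive links ending in the same colour.
\end{enumerate}
Write $\rho_{\alpha\gamma}=\rho_{j(\alpha)j(\gamma)}$ and fix $\delta>0$. A configuration $P\in\C^{\mathcal V}$ is \emph{$T$-admissible} if $|\mathcal V|\le T^4$, $|P_\alpha|\le T^4$ and, for $\alpha\ne\gamma$,
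\[
\rho_{\alpha\gamma}|P_\alpha-P_\gamma|\ge
\begin{cases}T-3\log T&\text{if $\alpha,\gamma$ are linked},\\(1+\delta)T&\text{otherwise.}\end{cases}
\]
\end{definition}

Put $W_\alpha=W_{j(\alpha)}(\cdot-P_\alpha)$. For a repulsive link with $i=j(\alpha)$ and $j=j(\gamma)$, define $\psi_{\alpha\gamma}\in H^2$ and $z_{\alpha\gamma}$ by
\begin{equation}\label{eq:psi}
(-\Delta+\lambda_i+b_{ij}W_\gamma^2)\psi_{\alpha\gamma}=b_{ij}W_\gamma^2W_\alpha,\qquad z_{\alpha\gamma}=W_\alpha-\psi_{\alpha\gamma}.
\end{equation}
The maximum principle and elliptic estimates give
\begin{equation}\label{eq:psi1}
0\le\psi_{\alpha\gamma}\le W_\alpha,\qquad\|\psi_{\alpha\gamma}\|_{H^2}\le C\|W_\gamma^2W_\alpha\|_2 .
\end{equation}
If $P_\gamma-P_\alpha=d\nn$ with $|\nn|=1$, the force carried by an attractive or repulsive link is, respectively,
\[
f_{11}(d)=\mu_1\int W_\alpha^3\,\partial_\nn W_\gamma,\qquad
f_{ij}(d)=-b_{ij}\int\big(W_\gamma^2z_{\alpha\gamma}\,\partial_\nn W_\alpha+W_\alpha^2\psi_{\gamma\alpha}\,\partial_\nn W_\gamma\big).
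\]
These are continuous functions of $d$ alone. Moreover $f_{ji}-f_{ij}=\frac12b_{ij}\int\partial_\nn(W_\alpha^2W_\gamma^2)=0$.

\begin{lemma}\label{lm:force}
There are $c,C>0$ such that, for large $d$,
\[
c\le d^{\frac{n-1}2}\E^df_{11}(d)\le C,\qquad c\,d^{1-n}\E^{-\rho_{ij}d}\le f_{ij}(d)\le Cd^{\frac{1-n}2}\E^{-\rho_{ij}d}.
\]
\end{lemma}
\begin{proof}
Take $P_\alpha=0$ and put $y=x-d\nn$. The asymptotics of $W_i$ give
\begin{equation}\label{eq:dom}
W_i(x)\le CW_i(d)(1+|y|)\E^{a_i|y|},
\end{equation}
and likewise with $x$ and $y$ exchanged. By dominated convergence, $f_{11}(d)/W_1(d)\to\mu_1\int W_1^3\E^{x\cdot\nn}>0$.

For a repulsive link assume $a:=a_i\le a_j$. Put $b=b_{ij}$ and $\Theta=W_i(d)^2$, which is comparable to $d^{1-n}\E^{-\rho_{ij}d}$. By \eqref{eq:psi1} and \eqref{eq:dom}, the second term of $f_{ij}$ is $O(\|W_\alpha^2W_\gamma\|_2^2)=O(\Theta)$, and it is $o(\Theta)$ if $a_j>a$.

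Suppose $a_j>a$. By \eqref{eq:dom}, $\int_{|y|>d/2}W_\gamma^2W_\alpha^2=o(\Theta)$. For $|y|\le d/2$ we have $-\partial_\nn W_\alpha\ge cW_\alpha$. Hence $f_{ij}\ge cb\int W_\gamma^2z_{\alpha\gamma}W_\alpha-o(\Theta)$. Testing \eqref{eq:psi} with $\psi_{\alpha\gamma}$ gives
\[
b\int W_\gamma^2z_{\alpha\gamma}W_\alpha=\int\big(|\nabla\psi_{\alpha\gamma}|^2+\lambda_i\psi_{\alpha\gamma}^2+bW_\gamma^2z_{\alpha\gamma}^2\big)\ge c\int_{|y|<1}W_\alpha^2\ge c\,\Theta .
\]

Suppose $a_j=a$. Replacing $z_{\alpha\gamma}$ by $W_\alpha$ costs $O(\Theta)$, and so does discarding the half-space $x\cdot\nn<0$. The remaining integrand is nonnegative, so Fatou's lemma gives
\[
\liminf_{d\to\infty}f_{ij}(d)/\Theta\ge ab\int W_j(y)^2\E^{-2ay\cdot\nn}\,dy-C .
\]
The integral of $W_j^2\E^{\pm2ay\cdot\nn}$ over the sphere $|y|=r$ is comparable to $r^{(1-n)/2}$ for large $r$. As $n\le3$, the right side is infinite. This proves the lower bound.

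In both cases $f_{ij}\le C\int W_i(x)^2W_i(y)^2\,dx+C\Theta$. By symmetry it suffices to integrate over $|x|\le|y|$, where $W_i(y)^2\le C\Theta\E^{2ax\cdot\nn}$. The part $|x|>d$ contributes $O(\Theta)$. The rest is at most $C\Theta\int_0^d(1+r)^{(1-n)/2}dr\le C\Theta d^{(n-1)/2}$.
\end{proof}

Now let $P$ be $T$-admissible with $T$ large, and put $\eps=\E^{-T/2}$. We write $X\lesssim Y$ if $|X|\le T^CY$, and $X\ll Y$ if $|X|\le C\E^{-cT}Y$. Here $c,C>0$ depend only on $\delta$ and the coefficients. Both relations survive summation over the vertices. Define
\[
w_i=\sum_{j(\alpha)=i}W_\alpha,\qquad\psi_i=\sum_{j(\alpha)=i}\sum_\gamma\psi_{\alpha\gamma},\qquad v_i=w_i-\psi_i,
\]
where $\gamma$ runs over the repulsive neighbours of $\alpha$. Let $\mathcal Z$ be the span of the functions $\partial_1W_\alpha,\partial_2W_\alpha$, each placed in the component $j(\alpha)$. For a link $e$, let $f_e$ be its force function, and let $\varsigma_e=1$ if it is attractive and $\varsigma_e=-1$ if it is repulsive.

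\begin{proposition}\label{prop:red}
For large $T$ and every $T$-admissible $P$ there is $U\in(H^2)^N$, depending continuously on $P$ alone, with $\|U-w\|_{H^2}\lesssim\eps$ and $\mathcal F(U)\in\mathcal Z$. It is invariant under every $R_\theta$ that permutes the points $P_\alpha$ by a colour-preserving automorphism of the network. The numbers $F_\alpha=\int\mathcal F_{j(\alpha)}(U)\nabla'W_\alpha\in\C$ satisfy:
\begin{enumerate}[(a)]
\item $\displaystyle F_\alpha=\sum_{e=\{\alpha,\gamma\}}\varsigma_ef_e(|P_\gamma-P_\alpha|)\frac{P_\gamma-P_\alpha}{|P_\gamma-P_\alpha|}+r_\alpha$ with $r_\alpha\ll\E^{-T}$;
\item $\big|\sum_\alpha F_\alpha\big|+\big|\sum_\alpha\im(\overline{P_\alpha}F_\alpha)\big|\ll\max_\alpha|F_\alpha|$;
\item if all $F_\alpha$ vanish, then $U$ is a positive solution of \eqref{eq:main}.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the error.} Distinct points are at least $T/(3a_*)$ apart, so $w$ and $v$ are uniformly bounded. For $\alpha\ne\gamma$, admissibility gives, in every $L^r$ norm with $1\le r\le\infty$,
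\begin{equation}\label{eq:prod}
\|W_\alpha W_\gamma\|\lesssim\eps\ \text{ if }j(\alpha)\ne j(\gamma),\qquad\|W_\alpha W_\gamma\|\lesssim\eps^2\ \text{ if }j(\alpha)=j(\gamma),
\end{equation}
with $\ll$ in place of $\lesssim$ if $\alpha,\gamma$ are not linked. The right side of \eqref{eq:psi} is therefore $\lesssim\eps\E^{-|x-P_\gamma|}$. Comparison with a multiple of $\E^{-|x-P_\gamma|/2}$ yields $\psi_{\alpha\gamma}\lesssim\eps\E^{-|x-P_\gamma|/2}$. Hence
\begin{equation}\label{eq:psi2}
\|\psi_{\alpha\gamma}\|_{H^2}\lesssim\eps,\qquad\|W_{\gamma'}\psi_{\alpha\gamma}\|_2\ll\eps\quad\text{for }\gamma'\ne\gamma .
\end{equation}
For $i\ne j(\gamma)$, put $z^i_\gamma=z_{\alpha\gamma}$ if $\gamma$ has a neighbour $\alpha$ of colour $i$, which is unique by (ii). Otherwise put $z^i_\gamma=0$. Then \eqref{eq:prod} and \eqref{eq:psi2} give
\begin{equation}\label{eq:key}
\|W_\gamma(v_i-z^i_\gamma)\|_2\ll\eps,\qquad\|W_\gamma v_i\|_2\lesssim\eps,\qquad\|v_iv_j\|_2\lesssim\eps\quad(i\ne j).
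\end{equation}
They also give $\|v_i^s-\sum_{j(\alpha)=i}W_\alpha^s\|_2\ll\eps$ for $s=2,3$. Since
\[
\mathcal F_i(v)=\mu_i\Big(\sum_{j(\alpha)=i}W_\alpha^3-v_i^3\Big)+\sum_{j\ne i}b_{ij}\Big(v_j^2v_i-\sum_{j(\gamma)=j}W_\gamma^2z^i_\gamma\Big),
\]
we conclude that $\|\mathcal F(v)\|_2\ll\eps$.

\emph{Step 2: the projected equation.} Let $\mathcal L=\mathcal F'(w)$, and let $\mathcal L_\alpha$ be the linearization at the single bump $W_\alpha$. The latter is diagonal, with entry $-\Delta+\lambda_i-3\mu_iW_\alpha^2$ for $i=j(\alpha)$ and positive entries $-\Delta+\lambda_j+b_{ij}W_\alpha^2$ otherwise. Thus
\[
\|\phi\|_{H^2}^2\le C\|\mathcal L_\alpha\phi\|_2^2+C\Big|\int\phi_{j(\alpha)}\nabla'W_\alpha\Big|^2 .
\]
Take radial cut-offs $\zeta_\alpha$ equal to $1$ within distance $T/(20a_*)$ of $P_\alpha$, vanishing beyond twice that distance, and with derivatives $O(1/T)$. Their supports are disjoint. Put $\zeta_0=1-\sum\zeta_\alpha$. The coefficients of $\mathcal L-\mathcal L_\alpha$ are $\ll1$ on the support of $\zeta_\alpha$, and $w\ll1$ on that of $\zeta_0$. Apply the last estimate to each $\zeta_\alpha\phi$, apply the one for $-\Delta+\lambda_j$ to $\zeta_0\phi$, and add. For $\phi$ orthogonal to $\mathcal Z$ in $L^2$ this gives
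\[
\|\phi\|_{H^2}\le C\|\mathcal L\phi\|_2+o(1)\|\phi\|_{H^2}.
\]

The generators $Z$ of $\mathcal Z$ are orthogonal up to errors $\ll1$, and $\|\mathcal LZ\|_2\lesssim\eps$ by \eqref{eq:prod}. So, if $\Pi$ is the orthogonal projection onto $\mathcal Z^\perp$, then $\|\phi\|_{H^2}\le C\|\Pi\mathcal L\phi\|_2$ on $\mathcal Z^\perp$. Being self-adjoint on $\mathcal Z^\perp$, the operator $\Pi\mathcal L$ is uniformly invertible.

Write $\mathcal F(v+\phi)=\mathcal F(v)+\mathcal L\phi+\mathcal N(\phi)$. As $H^2\subset L^\infty$, for small $\phi,\phi'$ we have
\[
\|\mathcal N(\phi)-\mathcal N(\phi')\|_2\le C(\|\psi\|_{H^2}+\|\phi\|_{H^2}+\|\phi'\|_{H^2})\|\phi-\phi'\|_{H^2}.
\]
The contraction principle gives a unique $\phi\perp\mathcal Z$ in a fixed small ball of $(H^2)^N$ with $\Pi\mathcal F(v+\phi)=0$, and $\|\phi\|_{H^2}\ll\eps$. Put $U=v+\phi$. It is continuous in $P$, and uniqueness gives its invariance.

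\emph{Step 3: the forces.} Let $i=j(\alpha)$, and write $\approx$ for equality up to terms $\ll\eps^2=\E^{-T}$. We have $\langle\mathcal L\phi,Z\rangle=\langle\phi,\mathcal LZ\rangle\approx0$ and $\|\mathcal N(\phi)\|_2\approx0$. So $F_\alpha\approx\int\mathcal F_i(v)\nabla'W_\alpha$. Using $(-\Delta+\lambda_i)\nabla'W_\alpha=3\mu_iW_\alpha^2\nabla'W_\alpha$, this integral equals
\[
\int\Big[\mu_i\Big(\sum_{j(\gamma)=i}W_\gamma^3-w_i^3\Big)+\mu_i\big(3(w_i^2-W_\alpha^2)\psi_i-3w_i\psi_i^2+\psi_i^3\big)+\sum_{j\ne i}b_{ij}v_j^2v_i\Big]\nabla'W_\alpha .
\]
The middle group is $\approx0$, because $\|(w_i^2-W_\alpha^2)W_\alpha\|_2\lesssim\eps^2$ and $\|\psi_iW_\alpha\|_2\ll\eps$.

In the first group, a product of four bumps is $\lesssim\eps^4$ in $L^1$ unless three of them coincide. What remains is
\[
-3\mu_i\sum_{\gamma\ne\alpha,\ j(\gamma)=i}\int W_\alpha^2W_\gamma\nabla'W_\alpha=\mu_i\sum_{\gamma\ne\alpha,\ j(\gamma)=i}\int W_\alpha^3\nabla'W_\gamma .
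\]
Unlinked $\gamma$ are negligible. By symmetry about the link, linked $\gamma$ give the attractive terms of (a).

In the last group, \eqref{eq:key} and the Cauchy--Schwarz inequality allow us to replace the two factors $v_j$, one at a time, by $z^j_\alpha$. So only colours $j$ of neighbours $\gamma$ of $\alpha$ contribute. Since $0\le z_{\gamma\alpha}\le W_\gamma$, we may then replace $v_i$ by $z_{\alpha\gamma}$. By \eqref{eq:psi2},
\[
\int z_{\gamma\alpha}^2z_{\alpha\gamma}\nabla'W_\alpha\approx\int\big(z_{\gamma\alpha}^2W_\alpha-W_\gamma^2\psi_{\alpha\gamma}\big)\nabla'W_\alpha .
\]
Testing the equation for $\psi_{\gamma\alpha}$ with $\nabla'\psi_{\gamma\alpha}$ gives
\[
\int(z_{\gamma\alpha}^2-W_\gamma^2)W_\alpha\nabla'W_\alpha=\int W_\alpha^2\psi_{\gamma\alpha}\nabla'W_\gamma .
\]
Hence the contribution of $\gamma$ is $\approx b_{ij}\int(W_\gamma^2z_{\alpha\gamma}\nabla'W_\alpha+W_\alpha^2\psi_{\gamma\alpha}\nabla'W_\gamma)$. By symmetry about the link, this equals $-f_{ij}(d)\nn$. This proves (a).

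\emph{Step 4: proof of (b) and (c).} Since $\mathcal F(U)\in\mathcal Z$, we have $\|(1+|x|)\mathcal F(U)\|_2\lesssim\max|F_\alpha|$. Invariance of the energy under planar motions gives $\int\mathcal F(U)\cdot\partial U=0$ for $\partial=\partial_1,\partial_2,\partial_\theta$. For $\partial_\theta$, insert a radial cut-off; the resulting error is bounded by a tail of $\int|\nabla U|^2$. Now write $U=w+(U-w)$ and use $\partial_\theta W_\alpha=\im(\overline{P_\alpha}\nabla'W_\alpha)$. This gives (b).

If $F=0$, then $\mathcal F(U)=0$. Testing with the negative part $u_i^-$ gives $\lambda_i\|u_i^-\|_2^2\le\mu_i\|u_i^-\|_\infty^2\|u_i^-\|_2^2$. As $\|u_i^-\|_\infty\lesssim\eps$, we get $u_i\ge0$. The strong maximum principle gives $u_i>0$.
\end{proof}

\subsection{A Wheel-shaped Network}
The following lemma is the only place where (H) is used.

\begin{lemma}\label{lm:walk}
The coupling graph has a closed walk $(j_r)_{r\in\Z_\nu}$ that visits every vertex and satisfies $j_{r-1}\ne j_{r+1}$ for all $r$.
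\end{lemma}
\begin{proof}
By (H) the graph contains a cycle. Among closed walks with $j_{r-1}\ne j_{r+1}$, take one whose vertex set $S$ is maximal. If $S$ is not everything, leave $S$ from some $x\in S$ and continue without backtracking, as (H) permits. Either we reach some $x'\in S$, or we first close a cycle outside $S$. In the second case, return to $x'=x$ along the path that led to this cycle. Then follow the old walk from $x'$ to $x$, making at least one full turn. The new closed walk does not backtrack and visits more vertices, a contradiction.
\end{proof}

Take $j_0=1$ and put $\Lambda=\sum_r1/\rho_{j_rj_{r+1}}$ and $D=T-\frac{n-1}2\log T$. By Lemma~\ref{lm:force} there is $C_0>0$, depending only on the coefficients, with the following property. For each fixed $\theta\in(0,1]$ and all large $T$,
\begin{equation}\label{eq:ends}
\begin{aligned}
\E^Tf_{11}(D-\log\theta-C_0)&>2\theta,&\E^Tf_{11}(D-\log\theta+C_0)&<\theta/2,\\
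\E^Tf_{ij}\big((T-3\log T)/\rho_{ij}\big)&>2,&\E^Tf_{ij}\big((D+C_0)/\rho_{ij}\big)&<1/2.
\end{aligned}
\end{equation}
Fix a prime $q>2\nu$ so large that $K=kq$ and $\kappa=2\sin(\pi/K)$ satisfy
\begin{equation}\label{eq:K}
K\ge12,\qquad\log\frac1\kappa\ge2C_0+2,\qquad\Big(1+\frac1{2a_*}\Big)\cos\frac\pi K>1 .
\end{equation}
Let $\omega=\E^{2\pi\I/K}$. From now on constants may depend on $K$, the integer $\ell$ is large, and $o(1)$ refers to $\ell\to\infty$. For $s\in\Z_K$ set
\[
M=\ell^2,\qquad m=\Big\lceil\Big(1+\frac1\ell\Big)\frac{\kappa M}\Lambda\Big\rceil,\qquad m_s=\begin{cases}m+2&\text{if }q\mid s,\\m&\text{otherwise.}\end{cases}
\]
The network and a model configuration $P^0$ are as follows.
\begin{itemize}
\item \emph{Spoke $s$} is a path of $M$ attractive links through the points $(\kappa^{-1}+r)\omega^s$, $r=0,\dots,M$. Its first vertex is called $\alpha_s$, and its last is \emph{corner $s$}.
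\item The \emph{hub} consists of the attractive links from $\alpha_s$ to $\alpha_{s+1}$. They have length $1$.
\item \emph{Side $s$} of the \emph{rim} is a straight path of $m_s\nu$ repulsive links from corner $s$ to corner $s+1$. It is coloured by $m_s$ repetitions of the walk. Its links have lengths proportional to $1/\rho_e$, and hence equal to $(1+o(1))/\rho_e$.
\end{itemize}
Lemma~\ref{lm:walk} gives condition (ii). Orient the spokes outward and the other links counterclockwise, and let $x^0_e$ be the link vectors of $P^0$. The shift $s\mapsto s+q$ is an automorphism of order $k$. A family of complex numbers is called \emph{equivariant} if this shift multiplies it by $\omega^q=\E^{2\pi\I/k}$.

\begin{lemma}\label{lm:geom}
There is $\delta>0$, independent of $\ell$, with the following property. Suppose that $T\ge\ell$, that $\sum_sP_{\alpha_s}=0$, and that the link vectors of $P$ satisfy $x_e=T(x_e^0+o(1))$ and $\rho_e|x_e|\ge T-3\log T$ uniformly in $e$. Then $P$ is $T$-admissible for large $\ell$, and $P_\alpha=T(1+o(1))P_\alpha^0$.
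\end{lemma}
\begin{proof}
We first show that $\rho_{\alpha\gamma}|P^0_\alpha-P^0_\gamma|\ge1+2\delta$ for unlinked pairs.

Unlinked vertices on one spoke are at distance at least $2$. For vertices on different spokes, the squared distance is
\begin{equation}\label{eq:spokes}
(r-r')^2+(1+\kappa r)(1+\kappa r')|\omega^s-\omega^{s'}|^2/\kappa^2 .
\end{equation}
This is at least $1+\kappa$ unless the two vertices form a hub link.

Consider unlinked rim vertices of colours $i,j$ on the same or adjacent sides. The first and last links of the arc between them have lengths at least $(1-o(1))/(2a_i)$ and $(1-o(1))/(2a_j)$. If $i=j$, there is a further link, of length at least $(1-o(1))/(2a_*)$. In either case $\rho_{ij}$ times the arc length is at least $1+\frac1{2a_*}-o(1)$. The chord is at least $\cos(\pi/K)$ times the arc, so \eqref{eq:K} applies.

A spoke meets each adjacent side at an angle between $75^\circ$ and $90^\circ$. Take a vertex on each, other than the corner. Their distance is at least $\sin75^\circ$, which suffices if the colours differ, since then $\rho=2$. If both have colour $1$, both are at distance at least $1-o(1)$ from the corner. Their squared distance is then at least $2(1-\cos75^\circ)-o(1)>1.4$. All remaining pairs are at distance at least $cM$.

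The same cases, with \eqref{eq:spokes}, show that any two vertices are joined by a path of at most $C|P^0_\alpha-P^0_\gamma|$ links. Summing along it gives $P_\alpha-P_\gamma=T(1+o(1))(P^0_\alpha-P^0_\gamma)$. Finally $|\mathcal V|\le C\ell^2$ and $|P_\alpha|\le C\ell^2T$.
\end{proof}

We next describe the balanced forces on the wheel. For a family $G=(G_e)$ put
\[
(\dv G)_\alpha=\sum_{e\text{ leaves }\alpha}\varsigma_eG_e-\sum_{e\text{ enters }\alpha}\varsigma_eG_e .
\]
Proposition~\ref{prop:red}(a) then reads $F=\dv(f_e(|x_e|)\hat x_e)+r$. Given $Q\in\C^{\Z_K}$ and $h\in\C$, put $S_s=Q_{s-1}-Q_s$ and
\begin{equation}\label{eq:g}
g_e=Q_s\ \text{ on side }s,\qquad g_e=S_s\ \text{ on spoke }s,\qquad g_e=Q_s-h\ \text{ on hub link }s .
\end{equation}
Then $\dv g=0$. The choice $h=0$ and $Q^0_s=(\omega^{s+1}-\omega^s)/\kappa$ gives $S_s=\kappa\omega^s$, and makes each $g_e$ a positive multiple of $x^0_e$. Let
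\[
\mathcal W(Q)=\kappa\sum_s|Q_s|-\sum_s|S_s|,\qquad\text{so that}\qquad(\nabla\mathcal W)_s=\kappa\hat Q_s+\hat S_s-\hat S_{s+1}.
\]
Both $\mathcal W$ and $\nabla\mathcal W$ vanish on $\C Q^0$, away from $0$.

\begin{lemma}\label{lm:rigid}
The real Hessian $\mathcal A=\nabla^2\mathcal W(Q^0)$ has kernel $\C Q^0$. Hence it is an isomorphism of $Y=\{y\text{ equivariant}:\sum_sy_s\overline{Q^0_s}=0\}$.
\end{lemma}
\begin{proof}
Let $\mathcal Ay=0$. Let $\varphi_s$ and $\vartheta_s$ be the variations of the arguments of $Q_s$ and $S_s$ in the direction $y$. Then
\[
\varphi_s(\omega^{s+1}-\omega^s)+\vartheta_s\omega^s-\vartheta_{s+1}\omega^{s+1}=0,
\]
so $\vartheta_s=\varphi_s=\vartheta_{s+1}$. After subtracting a real multiple of $\I Q^0$ from $y$, all these numbers vanish. Thus $y_s=t_sQ^0_s$ with $t_s$ real, and $t_{s-1}Q^0_{s-1}-t_sQ_s^0$ is a real multiple of $Q^0_{s-1}-Q^0_s$. This forces $t_{s-1}=t_s$. Finally, $\mathcal A$ is symmetric and preserves equivariance.
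\end{proof}

\subsection{Multiplicity Result}
\begin{proposition}\label{prop:bal}
For every large $\ell$ there are $T\in[\ell,\ell^2]$ and an equivariant configuration $P$ as in Lemma~\ref{lm:geom} for which all $F_\alpha$ vanish.
\end{proposition}
\begin{proof}
We use Brouwer's theorem in the following form. A continuous map $(\Phi_i)$ on a product of closed Euclidean balls has a zero if each $\Phi_i$ points strictly outward whenever the $i$-th variable is on the boundary of its ball.

\emph{The unknowns.} They are
\[
T\in[\ell,\ell^2],\qquad t\in[-\ell^{-1},\ell^{-1}],\qquad y\in Y,\ |y|\le\ell^{-3/4},\qquad h=\omega^qh,\ |h|\le\ell^{-1/2},
\]
an equivariant family $\eta=(\eta_e)$ with $|\eta|\le\ell^{-4}$, and one number in $[-1,1]$ for each orbit of links. That number parametrizes affinely the length $d_e$, which ranges over
\begin{align*}
&\rho_e^{-1}[T-3\log T,\,D+C_0]&&\text{on the rim},\\
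&[D-C_0,\,D+C_0]&&\text{on the hub},\\
&[D-C_0,\,D+C_0]+\log(1/\kappa)&&\text{on the spokes}.
\end{align*}
Note that $h=0$ unless $k=1$. Define $g$ by \eqref{eq:g} with $Q=Q^0+y$, and put
\[
G_e=g_e+\eta_e+\I t\,g_e\mathbf 1_{\rm hub}(e),\qquad x_e=d_e\hat G_e .
\]
Then $x_e=T(x_e^0+o(1))$. The $x_e$ are the link vectors of a configuration exactly when the following sums all vanish:
\[
\mathcal C_*=\sum_{\rm hub}x_e,\qquad\mathcal C_s=\sum_{\text{spoke }s}x_e+\sum_{\text{side }s}x_e-\sum_{\text{spoke }s+1}x_e-x_{\text{hub link }s}.
\]
On the closed set where they vanish, the normalization $\sum P_{\alpha_s}=0$ determines an equivariant configuration $P$. It is admissible by Lemma~\ref{lm:geom}, so the remainder $r$ is defined, equivariant and continuous there.

Let $\mathcal Sr$ be the solution of least norm of $\dv\eta=r-\operatorname{mean}(r)$. It is linear in $r$ and equivariant. Solving along a spanning tree shows that $|\mathcal Sr|\le C|\mathcal V|^2\max|r_\alpha|$. Hence $|\E^T\mathcal Sr|\le\ell^{-4}/2$. By Tietze's theorem, $-\E^T\mathcal Sr$ extends to a continuous equivariant family $\Xi$, defined for all values of the unknowns, with $|\Xi|\le\ell^{-4}/2$. Finally put
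\begin{equation}\label{eq:V}
V=-\sum_e\varsigma_ex_e\overline{g_e}=\sum_s\mathcal C_s\overline{Q_s}+\overline h\,\mathcal C_* ,
\end{equation}
where the second equality is a summation by parts.

\emph{The equations.} We attach one equation to each unknown and check that it points outward.
\begin{enumerate}[(1)]
\item For $d_e$ take $|G_e|-\E^Tf_e(d_e)$. We have $|G_e|=\kappa+o(1)$ on the spokes and $|G_e|=1+o(1)$ elsewhere, so \eqref{eq:ends} applies.
\item For $\eta$ take $\eta-\Xi$.
\item For $y$ take $\mathcal A^{-1}\Pi_Y\mathcal C$, where $\Pi_Y$ is the orthogonal projection onto $Y$. We have $\rho_ed_e=T(1+O(\ell^{-1}\log\ell))$ and $m_s\Lambda=\kappa M(1+\ell^{-1}+O(\ell^{-2}))$. Therefore
\[
\mathcal C/(MT)=\nabla\mathcal W(Q)+O(\ell^{-1}\log\ell)=\mathcal Ay+o(\ell^{-3/4}).
\]
\item For $h$ take $-\mathcal C_*$. If $k\ge2$, it vanishes by equivariance and there is no equation. If $k=1$, use $\sum Q^0_s=\sum(Q^0_s)^2=0$ and the fact that the differential of $\hat z$ at a unit number $z$ is $\zeta\mapsto\frac12(\zeta-z^2\overline\zeta)$. This gives $-\mathcal C_*/T=\frac K2h+O(\ell^{-3/4})$.
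\item For $t$ take $-\im V$. Since $\im(G_e\overline{g_e})=t|g_e|^2\mathbf 1_{\rm hub}(e)+O(\ell^{-4})$, we have $-\im V/T=(K+o(1))t+O(\ell^{-2})$.
\item For $T$ take $\re V$. We have
\[
\re V=\sum_s|Q_s|\sum_{\text{side }s}d_e-\sum_s|S_s|\sum_{\text{spoke }s}d_e+O(T),
\]
and $\sum|S_s|=\kappa\sum|Q_s|-\mathcal W(Q)=\kappa\sum|Q_s|+O(\ell^{-3/2})$. So, up to errors $O(T\ell^{-3/2})$, the quotient $\re V/(\kappa M\sum|Q_s|)$ lies between
\begin{align*}
V_-&=(1+\ell^{-1})(T-3\log T)-\big(D+\log(1/\kappa)+C_0\big),\\
V_+&=(1+\ell^{-1})(D+C_0)-\big(D+\log(1/\kappa)-C_0\big).
\end{align*}
At $T=\ell$ we have $V_+\le-1+o(1)$ by \eqref{eq:K}, and the error is $o(1)$. At $T=\ell^2$ we have $V_-=\ell+O(\log\ell)$, and the error is $O(\ell^{1/2})$.
\end{enumerate}
Thus the six equations have a common zero.

\emph{The forces vanish.} At this zero, $\mathcal C$ is equivariant and $\Pi_Y\mathcal C=0$, so $\mathcal C=cQ^0$ for some $c\in\C$. Then \eqref{eq:V} gives $0=V=cK$. Hence all $\mathcal C_s$ and $\mathcal C_*$ vanish, $P$ is defined, and $\eta=-\E^T\mathcal Sr$. Equation (1) says that $f_e(d_e)\hat x_e=\E^{-T}G_e$. With $\xi=\E^T\operatorname{mean}(r)$ we obtain
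\[
\E^TF_{\alpha_s}=\xi-\I tS_s,\qquad\E^TF_\alpha=\xi\quad\text{at all other vertices}.
\]
Since $\sum S_s=0$, the first part of Proposition~\ref{prop:red}(b) gives $|\xi|\ll|\xi|+|t|$, and so $|\xi|\ll|t|$. The second part then gives $|t|\,\big|\sum_s\re(\overline{P_{\alpha_s}}S_s)\big|\ll|t|$. The sum equals $(K+o(1))T$. Therefore $t=0$ and $\xi=0$.
\end{proof}

\section{Minimal Period}\label{sec:period}
\subsection{The Symmetries of the Wheel Solutions}
\begin{proof}[Proof of Theorem~\ref{th:main}]
For each large $\ell$, Propositions~\ref{prop:red} and~\ref{prop:bal} give a positive $\Rot_{2\pi/k}$-invariant solution $U$ with $\|U-w\|_{H^2}\to0$. It is even in $x_3$ if $n=3$. Let $\mathcal V_j$ be the set of vertices of colour $j$, and let $\nu_j\in[1,\nu]$ be the number of occurrences of $j$ in the walk. Then
\begin{equation}\label{eq:count}
|\mathcal V_j|=\nu_j(Km+2k)+KM\,\mathbf 1_{\{j=1\}} .
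\end{equation}
In particular $\|u_j\|_{H^1}\to\infty$.

The set $\Sigma_j=\{u_j\ge W_j(0)/2\}$ contains a ball of fixed radius about each $P_\alpha$ with $\alpha\in\mathcal V_j$, and lies within a bounded distance of these points. So each isometry $g$ preserving $u_j$ permutes $\mathcal V_j$, with $|gP_\alpha-P_{g\alpha}|\le C$, and this is a group action.

Let $\mathcal G$ be the group of orientation-preserving motions of the $(x_1,x_2)$-plane that preserve $u_j$. They fix the barycentre $O$ of $\Sigma_j$, so they are rotations about $O$. The convex hull of $\Sigma_j/(MT)$ tends to a regular $K$-gon. Hence every rotation angle is within $o(1)$ of a multiple of $2\pi/K$. Rounding defines a homomorphism $\mathcal G\to\Z_K$, which is injective because the circle has no small subgroups. As $q$ is prime, $\mathcal G$ has order $k$ or $K$.

Suppose the order is $K$. A vertex with nontrivial stabilizer lies within a bounded distance of $O$, so there is at most one. Thus $|\mathcal V_j|\equiv0$ or $1\pmod K$. But \eqref{eq:count} gives $|\mathcal V_j|\equiv2k\nu_j$, and $1<2k\nu_j<K$. So $\mathcal G$ is generated by $R_{2\pi/k}$, which proves (a).

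Now let $g$ be any isometry preserving $U$. If $n=3$, then $g$ preserves the barycentre and the covariance matrix of $\Sigma_1$. The vertical direction is an eigenvector with bounded eigenvalue. The other two eigenvalues tend to infinity, because each spoke carries a fixed fraction of the volume. So $g$ preserves the plane $x_3=0$.

It remains to exclude that $g$ acts on the plane as a reflection. Links are exactly the pairs with $\rho_{\alpha\gamma}|P_\alpha-P_\gamma|<(1+\delta/2)T$, so $g$ induces a colour-preserving automorphism of the network. It preserves the rim, which consists of the repulsive links, and a reflection reverses its direction. A reversal of a cycle exchanges either the two ends of a link or the two neighbours of a vertex. On the rim, such vertices have different colours. This contradiction proves (b).
\end{proof}

\subsection{Balls and Annuli}
We minimize in twisted symmetry classes like those of \cite{HLW}, and then stretch the angular variable, as is done there for two components.

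\begin{proof}[Proof of Theorem~\ref{th:period}]
For $t=1,\dots,p-1$ let
\[
\mathcal M_t=\{U\in H^1_0(\Omega)^N:\Rot_{2\pi/(pk)}u_j=u_{\sigma^t(j)}\text{ for all }j\}.
\]
Put $\mathsf a_i=\int(|\nabla u_i|^2+\lambda_iu_i^2)$ and $\mathsf M_{ij}=\beta_{ij}\int u_i^2u_j^2$. The energy is $E=\frac12\sum\mathsf a_i-\frac14\sum\mathsf M_{ij}$. Let $\mathcal U$ be the set of $U\in\bigcup_t\mathcal M_t$ for which $\mathsf M$ is positive definite. It is relatively open, and it is nonempty since it contains elements whose components have disjoint supports.

On $\mathcal U$ the matrix $\mathsf M^{-1}$ has nonnegative entries, by (R). So $J=\frac14\mathsf a\cdot\mathsf M^{-1}\mathsf a$ is strictly increasing in each $\mathsf a_i$. Multiplying $u_i$ by $(\mathsf M^{-1}\mathsf a)_i^{1/2}$ preserves $\mathcal M_t$ and $J$, and achieves $\mathsf a_i=\sum_j\mathsf M_{ij}$. At such normalized points, $J=E=\frac14\sum\mathsf a_i$ and $J'=E'$.

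A normalized minimizing sequence for $J$ is bounded. It satisfies $\int u_i^4\ge c$, because $\mu_i\int u_i^4\ge\mathsf a_i$. A weak limit therefore satisfies $0<\mathsf a_i\le\sum_j\mathsf M_{ij}$. By diagonal dominance it lies in $\mathcal U$, and there $J\le\frac14\sum\mathsf a_i\le\inf J$. Normalize this minimizer and take absolute values. By symmetric criticality and the maximum principle, we obtain a positive solution $U\in\mathcal M_t$.

Let $I$ be a cycle as in the statement and let $i\in I$. Every $u_j$ with $j\in I$ is a rotation of $u_i$ by an angle less than $2\pi/k$. Hence $\|u_j-u_i\|_2\le C\mathsf a_i^{1/2}/k$, and
\[
0<\mathsf a_i\le\sum_{j\in I}\beta_{ij}\int u_i^2(u_j^2-u_i^2)\le C\|u_i\|_6^3\max_{j\in I}\|u_j-u_i\|_2\le C\mathsf a_i^2/k .
\]
So $\mathsf a_i\ge ck$, and the $u_j$ with $j\in I$ are not all equal. Thus $u_i$ is not $\Rot_{2\pi/(pk)}$-invariant.

It follows that $U$ has minimal period $2\pi/(kq)$ for some $q$ prime to $p$. Suppose $q>1$, and choose $q'$ with $qq'\equiv1\pmod p$. Then $\Rot_{2\pi/(pkq)}U=\Rot_{2\pi q'/(pk)}U$. So the function obtained from $U$ by replacing the angle $\theta$ by $\theta/q$ lies in $\mathcal M_{t'}$ with $t'\equiv tq'\pmod p$. This substitution leaves $\mathsf M$ unchanged, increases no $\mathsf a_i$, and strictly decreases $\mathsf a_i$ for $i\in I$. It therefore decreases $J$, a contradiction.
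\end{proof}

\section{Extensions}\label{sec:ext}
\subsection{Isolated Pairs}
The next statement is a variant of the result of Wei and Weth \cite{WW07} and follows their idea. We prove it in the form that we need.

\begin{proposition}\label{prop:pair}
Let $\Omega=\R^n$, $N=2$, $\lambda_1=\lambda_2>0$, $\mu_1=\mu_2>0$ and $\beta_{12}\le-\mu_1$. For each $k\ge2$ there is a positive solution $(u,\Rot_{\pi/k}u)$ with $\Rot_{2\pi/k}u=u\ne\Rot_{\pi/k}u$. Its norm tends to infinity with $k$.
\end{proposition}
\begin{proof}
Normalize $\lambda_1=\mu_1=1$, so that $b=-\beta_{12}\ge1$. Let $\|\cdot\|$ be the $H^1$ norm and $W=W_1$. For $\Rot_{2\pi/k}$-invariant $u$ put $\tilde u=\Rot_{\pi/k}u$, and set
\[
\mathcal Q(u)=\int(u^4-bu^2\tilde u^2),\qquad\Theta_k=\sup_{\|u\|=1}\mathcal Q(u).
\]
Recall that $\int\phi^4\le\Theta_0\|\phi\|^4$ for all $\phi\in H^1$, with $\Theta_0=\|W\|^{-2}$.

Let $u$ be the sum of the bumps $W^s=W(\cdot-R\E^{2\pi\I s/k})$, $s\in\Z_k$, with $R$ large. Put $A=k\|W\|^2$ and $B=\sum_{s\ne s'}\int(W^s)^3W^{s'}$. Then $\|u\|^2=A+B$ and $\int u^4\ge A+4B$. Also $\int u^2\tilde u^2=o(B)$ as $R\to\infty$, because $2\sin\frac\pi{2k}>\sin\frac\pi k$. Hence $\Theta_k>1/A=\Theta_0/k$.

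Apply the profile decomposition \cite{HK} to a maximizing sequence $u_l$. Along a subsequence, it gives weak limits $\phi_i$ of translates of $u_l$, with $\sum\|\phi_i\|^2\le1$ and $\int u_l^4\to\sum\int\phi_i^4$. Call the fixed set of the rotations the axis. Suppose that the centres of all nonzero profiles move infinitely far from the axis. Then each profile occurs in $k$ rotated copies, so $\|\phi_i\|^2\le1/k$. This gives $\Theta_k\le\Theta_0/k$, which is false.

So, after translation along the axis, $u_l\rightharpoonup u\ne0$. With $\tau=\|u\|^2$, the Brezis--Lieb lemma gives $\Theta_k\le\Theta_k(\tau^2+(1-\tau)^2)$. Hence $\tau=1$ and $u$ is a maximizer. Then $\Theta_k^{-1/2}(|u|,|\tilde u|)$ is a positive solution. Its components differ because $\mathcal Q(u)>0$.

It remains to show that $\Theta_k\to0$. For $\|u\|=1$ we have $\mathcal Q(u)\le\frac12\int(u^2-\tilde u^2)^2\le C\|u-\tilde u\|_4^2$. Within distance $\sqrt k+2$ of the axis, the $L^2$ norm of $u-\tilde u$ is $O(k^{-1/2})$. A unit ball not contained in this region has at least $c\sqrt k$ disjoint rotated copies. So the $L^2$ norm of $u-\tilde u$ on unit balls tends to $0$ uniformly. Lions' vanishing lemma \cite{Lions} gives $\|u-\tilde u\|_4\to0$.
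\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By (S3), each index $j$ is coupled to some index $j+s$ of its own block, counted cyclically. By (S2) it is then coupled to $j-s$ as well. If $p\ge3$ these indices differ, so (H) holds.

If $p=2$ and one index of a block is coupled to an index outside the block, then both are, by (S2). So the system splits into a part satisfying (H) and isolated pairs as in Proposition~\ref{prop:pair}. Apply Theorem~\ref{th:main} to the first part. To each pair apply Proposition~\ref{prop:pair} with $kq$ in place of $k$, where $q\ge3$ is odd. Then $\Rot_{2\pi/k}u=u$ and $\Rot_{\pi/k}u=\Rot_{\pi/(kq)}u\ne u$. Let $q\to\infty$.
\end{proof}

\subsection{Large Balls}
\begin{proof}[Proof of Theorem~\ref{th:ball}]
Normalize as in Section~\ref{sec:entire}, and let $\ell$ be large with $\ell^5\le R$. Let $\chi$ be a radial cut-off equal to $1$ on $B_{R-1}$ and vanishing outside $B_R$, with derivatives bounded independently of $R$. In Proposition~\ref{prop:red}, work in $H^2\cap H^1_0(B_R)$ and multiply $v$ and the generators of $\mathcal Z$ by $\chi$.

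The configurations used in Proposition~\ref{prop:bal} satisfy $|P_\alpha|\le C\ell^4$ and $T\le\ell^2$. By \eqref{eq:psi1} and elliptic estimates, the cut-off changes these functions by $O(\E^{-R/2})\ll\eps^2$ in $H^2$. So Steps 1 and 3 are unaffected. In Step 2 the boundary enters only through the estimate for $-\Delta+\lambda_j$ applied to $\zeta_0\phi$. Its constant is independent of $R$, since $\|\nabla^2\phi\|_2\le\|\Delta\phi\|_2$ for Dirichlet data on a ball. In Step 4 the identity for $\partial_\theta$ still holds, because $\partial_\theta U\in H^1_0(B_R)^N$. The identities for translations are not needed, because $\sum F_\alpha=0$ by equivariance when $k\ge2$.

Thus Proposition~\ref{prop:bal} and the proof of Theorem~\ref{th:main} apply without change. They give a solution with properties (a) and (b) for each $\ell$ with $\ell_0\le\ell\le R^{1/5}$, where $\ell_0$ does not depend on $R$. By \eqref{eq:count}, different values of $\ell$ give different numbers of bumps, and hence non-congruent solutions.
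\end{proof}

\end{document}
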